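\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\veps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\given}{\,|\,}
\newcommand{\bet}{\operatorname{Beta}}
\newcommand{\bin}{\operatorname{Bin}}

\title{Spike and slab P\'olya trees:\\ a short proof of supremum-norm adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In density estimation, Castillo and Mismer proved that spike-and-slab P\'olya tree posteriors contract at the minimax supremum-norm rate for every H\"older regularity in $(0,1]$. A short, self-contained proof of this theorem is given. The posterior law of each split is averaged over the data, and the resulting density is bounded in two ways by the binomial theorem. No concentration inequality and no approximation of Bayes factors is used. The proof covers slab weights of order $e^{-\kappa l}$ at depth $l$ for every $\kappa>\log 2$, while the original condition on $\kappa$ depends on bounds on the unknown density. As complements, it is shown that $\log 2$ cannot be lowered and that the density may be allowed to vanish.
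\end{abstract}

\section{Introduction}

A P\'olya tree generates a probability measure by repeatedly dividing the mass of a dyadic interval between its two halves, in Beta-distributed proportions; see \cite{gv17}, Chapter~3. Castillo \cite{c17} showed that the posterior attains the minimax supremum-norm rate when the Beta parameters are tuned to the regularity of the true density. To avoid this tuning, Castillo and Mismer \cite{cm21} let each split be exactly even with positive probability, following an idea from \cite{gv17}. Their main theorem (\cite{cm21}, Theorem~2) says that the posterior then attains the minimax rate for all regularities in $(0,1]$ at once.

The model for this result is the theorem of Hoffmann, Rousseau and Schmidt-Hieber \cite{hrs15} on spike-and-slab priors in Gaussian white noise. Related results have been obtained for log-density priors \cite{naulet}, for optional P\'olya trees, with an additional logarithmic factor \cite{cr22}, and for pointwise estimation of point process intensities \cite{gkr}. The lecture notes \cite{c24} give an overview. For the theorem of \cite{cm21} itself, we know of no proof other than the original one. That proof describes the posterior on an event of high probability for the data, through twelve lemmas.

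Our goal is to give a much shorter argument. We take the expectation over the data first. At each node of the tree this produces an explicit finite sum, which the binomial theorem bounds in one line using the slab and in one line using the spike. A union bound and a product along a branch of the tree then give the theorem.

\subsection{The model}

The data $X=(X_1,\ldots,X_n)$ are independent with common density $f_0$ on $(0,1]$, and $P_{f_0}$, $E_{f_0}$ denote the corresponding probability and expectation. For a prior $\Pi$ on densities, $\Pi[\cdot\given X]$ is the posterior formed with the likelihood $\prod_i f(X_i)$. We write $\PP$ for the joint law of $(X,f)$ when $X$ is drawn under $f_0$ and $f$ is then drawn from the posterior. Thus
\[
\PP(f\in B)=E_{f_0}\Pi[B\given X].
\]

\subsection{Function classes and Haar coefficients}

Dyadic intervals are indexed by finite binary words $\veps$, called nodes, of depth $|\veps|$. We set $I_\emptyset=(0,1]$ and let $I_{\veps0}$ and $I_{\veps1}$ be the left and right halves of $I_\veps$, open on the left. The Haar wavelet at $\veps$ is $\psi_\veps=2^{|\veps|/2}(\mathbf 1_{I_{\veps1}}-\mathbf 1_{I_{\veps0}})$. The classes considered in \cite{cm21} are
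\begin{align*}
\cH(\al,R)&=\Big\{f:\ \Big|\int f\psi_\veps\Big|\le R\,2^{-|\veps|(\al+1/2)}\ \text{ for all }\veps\Big\},\\
\cF(m_0,m_1)&=\Big\{f:\ \int f=1,\quad m_0\le f\le m_1\Big\}.
\end{align*}
The loss is the essential supremum norm $\|\cdot\|_\infty$, and the target is the minimax rate
\[
\rho_n=\Big(\frac{\log n}{n}\Big)^{\frac{\al}{2\al+1}}.
\]

\noindent{\em Notation.} The constants implied by $\lesssim$ and $\asymp$ depend only on the fixed parameters of the prior and of the function class. Results of \cite{cm21} are numbered as in its arXiv version.

\medskip
\noindent{\em Outline.} Section~\ref{sec-prior} defines the prior and computes the posterior. Section~\ref{sec-main} states the theorem and two complements. The whole proof of the theorem is in Section~\ref{sec-proof}. The Appendix proves the complements and is not needed for the theorem.

\section{Spike and slab P\'olya trees}\label{sec-prior}

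\subsection{The prior distribution}

Fix an integer $a\ge1$ and a real $\kappa>0$. For $n\ge2$, let $L=\max\{l:\ 2^l l^2\le n\}$, so that $2^L\asymp n/\log^2n$. For $1\le l\le L$, put
\begin{equation}\label{prior}
\mu_l=(1-\pi_l)\,\delta_{1/2}+\pi_l\bet(a,a),\qquad
\pi_l=\frac{e^{-\kappa l}}{\sum_{j=0}^Le^{-\kappa j}}.
\end{equation}
The two components of $\mu_l$ are the spike and the slab. For the nodes with $|\veps|<L$, draw independent splits $Y_{\veps0}\sim\mu_{|\veps|+1}$ and set $Y_{\veps1}=1-Y_{\veps0}$. The prior $\Pi$ of \cite{cm21} is the law of the histogram density
\begin{equation}\label{hist}
f(x)=\prod_{j=1}^L 2Y_{\veps_1\cdots\veps_j},\qquad x\in I_{\veps_1\cdots\veps_L}.
\end{equation}

\subsection{The posterior distribution}

Let $N_\veps$ be the number of observations in $I_\veps$. By \eqref{hist},
\[
\prod_{i=1}^nf(X_i)=2^{nL}\prod_{|\veps|<L}Y_{\veps0}^{N_{\veps0}}(1-Y_{\veps0})^{N_{\veps1}}.
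\]
Both the prior and the likelihood are products over the nodes. Hence the $Y_{\veps0}$ are independent under the posterior, with
\begin{equation}\label{post}
\Pi[Y_{\veps0}\in du\given X]\ \propto\ u^{N_{\veps0}}(1-u)^{N_{\veps1}}\,\mu_{|\veps|+1}(du).
\end{equation}
This is the conjugacy observed in \cite{cm21}, Theorem~1.

\section{Estimation with spike and slab P\'olya trees}\label{sec-main}

\subsection{Adaptive rate in the supremum norm}

\begin{thm}\label{main}
Let $\Pi$ be the prior \eqref{prior}--\eqref{hist} with an integer $a\ge1$ and $\kappa>\log2$. For every $\al\in(0,1]$ and $R,m_0,m_1>0$, and for every large enough $M$, as $n\to\infty$,
\begin{equation}\label{rate}
\sup_{f_0\in\cH(\al,R)\cap\cF(m_0,m_1)}E_{f_0}\Pi\big[\,\|f-f_0\|_\infty>M\rho_n\given X\,\big]\to0.
\end{equation}
\end{thm}

By Markov's inequality, $\Pi[\|f-f_0\|_\infty\le M\rho_n\given X]\to1$ in $P_{f_0}$-probability. This is the conclusion of Theorem~2 of \cite{cm21}, for the same prior and the same classes. There it is proved for $\kappa\ge\kappa_0(m_0,m_1)$, and Remark~5 of that paper gives the value $\kappa_0=576\,m_1/m_0+5\log2$. For unknown $m_0,m_1$, its Remark~1 proposes other weights, at the price of a slowly diverging factor in the rate. Theorem~\ref{main} shows that this loss can be avoided: the choice $\kappa=1$, for instance, works for all the classes.

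\begin{remark}
The proof uses the weights only through the bounds \eqref{weights} below, and it uses the upper bounds there only when $2^l\ge n^{1/4}$. It therefore also covers the flat initialisation of \cite{cm21}, in which $\pi_l=1$ on the first $o(\log n)$ levels.
\end{remark}

\subsection{On the assumptions}

The probabilistic part of the proof makes no assumption on $f_0$. With a longer deterministic step, the bounds $m_0,m_1$ can be dropped from the statement.

\begin{prop}\label{vanish}
In Theorem~\ref{main}, the supremum in \eqref{rate} may be taken over all probability densities in $\cH(\al,R)$.
\end{prop}

On the other hand, the constant $\log2$ cannot be lowered. Below it, the posterior does not contract at any polynomial rate.

\begin{prop}\label{sharp}
Let $0<\kappa<\log2$ and $f_0\in\cH(\al,R)\cap\cF(m_0,m_1)$, with $a,\al,R,m_0,m_1$ as in Theorem~\ref{main}. There is $c>0$ such that $\Pi[\|f-f_0\|_\infty\le c/\log^2n\given X]\to0$, uniformly over all samples $X$.
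\end{prop}

\subsection{Discussion}

The proof in \cite{cm21} controls the counts $N_\veps$ by Bernstein's inequality. It then compares the posterior mean with $f_0$, and the posterior with its mean through a Beta tail bound. Finally it bounds the Bayes factors from both sides, using Stirling's formula and Pinsker's inequality. These steps make up Lemmas 1--9 and 12--14 of that paper.

Here they are replaced by Lemma~\ref{kernel} and the union bound in Lemma~\ref{event}. Lemma~\ref{kernel} bounds a density with respect to the whole mixture $\mu_l$, atom included. A spike kept by mistake and an inaccurate draw from the slab are therefore excluded by the same inequality. The lemma also shows that, where the true split is nearly even, the averaged posterior gives the slab little more weight than the prior does. It is then enough that the prior mean number $2^l\pi_{l+1}$ of slabs at depth $l$ decreases geometrically, which is the condition $\kappa>\log2$.

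Several ingredients come from earlier work. The plan of localising every coefficient and discarding the small ones is that of \cite{hrs15,cm21}, and weight conditions of the form \eqref{weights} appear in \cite{hrs15}. The comparison of products along a branch is taken from \cite{c17}. The sum in \eqref{K} is the kernel of Eaton's Markov chain \cite{e92}, which is also the parameter chain of the two-component Gibbs sampler \cite{dks08}. Posterior bounds for coin tossing that are valid for every sample go back to \cite{df90}. Passing to square roots to obtain Hellinger affinities is a classical device, see for example \cite{w04}, and the identity behind \eqref{spike} is the usual second-moment computation of minimax testing \cite{is03}. Our contribution is the observation that these elementary computations, applied to one kernel, are enough for the theorem.

We do not treat the boundary case $\kappa=\log2$, nor the separate results of \cite{cm21} on the Bernstein--von Mises property and on confidence bands.

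\section{Proof of the main result}\label{sec-proof}

\subsection{Preliminaries and notation}

{\em True splits.} Let $p_\veps=\int_{I_\veps}f_0$ and $y_{\veps i}=p_{\veps i}/p_\veps$ for $i=0,1$, with $y_{\veps i}=1/2$ if $p_\veps=0$. Let $f_0^J$ be the histogram equal to $2^Jp_\veps$ on each $I_\veps$ with $|\veps|=J$. It is the Haar expansion of $f_0$ restricted to depths less than $J$. If $f_0\in\cH(\al,R)$, the definition of $\psi_\veps$ gives
\begin{equation}\label{smooth}
p_\veps|2y_{\veps0}-1|\le R\,2^{-|\veps|(1+\al)},\qquad
\|f_0-f_0^J\|_\infty\le R\sum_{l\ge J}2^{-l\al}\lesssim2^{-J\al}.
\end{equation}

\noindent{\em Distance between splits.} For $u,v\in[0,1]$, let $h(u,v)$ be the Euclidean distance between the unit vectors $(\sqrt u,\sqrt{1-u})$ and $(\sqrt v,\sqrt{1-v})$. Then $h(1-u,1-v)=h(u,v)$ and
\begin{equation}\label{hell}
\sqrt{uv}+\sqrt{(1-u)(1-v)}=1-\tfrac12h(u,v)^2,\qquad
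\tfrac12|u-v|\le|\sqrt u-\sqrt v|\le h(u,v).
\end{equation}

\noindent{\em Constants.} Write $\kappa=(1+\tau)\log2$, with $\tau>0$. The normalising sum in \eqref{prior} lies in $[1,2]$ and $2^L\le n$, so
\begin{equation}\label{weights}
n^{-2-\tau}\le\pi_l\le2^{-(1+\tau)l}\le\tfrac12,\qquad 1\le l\le L.
\end{equation}
We set
\[
A=8a+2\tau+8,\qquad \delta=\sqrt{\frac{A\log n}{n}},\qquad \eta=\frac{\tau}{40A}<1.
\]

\noindent{\em An event for the splits.} Let $\cA$ be the event that, at every node with $|\veps|<L$,
\begin{itemize}
\item[(i)] $\sqrt{p_\veps}\;h(Y_{\veps0},y_{\veps0})\le\delta$;
\item[(ii)] if $2^{|\veps|}\ge n^{1/4}$ and $\sqrt{p_\veps}\,|2y_{\veps0}-1|\le\eta\delta$, then $Y_{\veps0}=1/2$.
\end{itemize}
In words, every split is close to the true one, and at deep nodes where the true split is nearly even, the drawn split is exactly even.

\subsection{Proof of Theorem \ref{main}}

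Lemma~\ref{event} below gives $\PP(\cA^c)\to0$ uniformly in $f_0$. So it suffices to show that $\|f-f_0\|_\infty\lesssim\rho_n$ on $\cA$, for large $n$.

Let $J$ be the least integer with $Rm_0^{-1/2}2^{-J(\al+1/2)}\le\eta\delta$. Then $2^J\asymp(n/\log n)^{1/(2\al+1)}$, so that for large $n$,
\begin{equation}\label{J}
n^{1/4}\le2^J\le2^L,\qquad 2^{-J\al}\asymp2^{J/2}\delta\asymp\rho_n.
\end{equation}
Since $p_\veps\ge m_02^{-|\veps|}$, the first bound in \eqref{smooth} shows that (ii) applies to all nodes with $J\le|\veps|<L$. On $\cA$, the factors with $j>J$ in \eqref{hist} are therefore equal to $1$.

Fix $x\in(0,1]$. Write $Y_j,y_j,p_j$ for the values of $Y_\veps,y_\veps,p_\veps$ at the node of depth $j$ whose interval contains $x$. Then
\[
\frac{f(x)}{f_0^J(x)}=\prod_{j=1}^J\frac{Y_j}{y_j}=\prod_{j=1}^J(1+z_j)^2,\qquad z_j=\sqrt{Y_j/y_j}-1.
\]
As $p_j=p_{j-1}y_j$, property (i) gives
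\[
|z_j|=\frac{\sqrt{p_{j-1}}\,\big|\sqrt{Y_j}-\sqrt{y_j}\big|}{\sqrt{p_j}}\le\frac{2^{j/2}\delta}{\sqrt{m_0}}.
\]
Hence $\sum_{j\le J}|z_j|\lesssim\rho_n$ by \eqref{J}, and
\[
|f(x)-f_0^J(x)|\le m_1\Big(e^{2\sum_{j\le J}|z_j|}-1\Big)\lesssim\rho_n.
\]
Finally, $\|f_0^J-f_0\|_\infty\lesssim\rho_n$ by \eqref{smooth} and \eqref{J}. \qed

\subsection{The averaged posterior distribution}

\begin{lem}\label{kernel}
Let $f_0$ be any density and $|\veps|=l<L$. Write $p=p_\veps$, $y=y_{\veps0}$, $\pi=\pi_{l+1}$ and $\mu=\mu_{l+1}$. Under $\PP$, the split $Y_{\veps0}$ has a density $K$ with respect to $\mu$ such that, for all $u\in[0,1]$,
\begin{align}
K(u)&\le\pi^{-1}(n+1)^{2a}\exp\{-np\,h(u,y)^2/2\},\label{slab}\\
K(u)&\le(1-\pi)^{-1}\exp\{np\,(2u-1)(2y-1)\}.\label{spike}
\end{align}
\end{lem}

\begin{proof}
The count $N=N_\veps$ is $\bin(n,p)$, so for $z\ge0$,
\begin{equation}\label{pgf}
E_{f_0}z^N=\{1+p(z-1)\}^n\le e^{np(z-1)}.
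\end{equation}
Put $b_u(s)=\binom Ns u^s(1-u)^{N-s}$ and $q(s)=\int b_u(s)\,\mu(du)$. Given $N$, the count $N_{\veps0}$ has law $b_y$. By \eqref{post}, the posterior density of $Y_{\veps0}$ with respect to $\mu$ is $u\mapsto b_u(N_{\veps0})/q(N_{\veps0})$. Its expectation is
\begin{equation}\label{K}
K(u)=E_{f_0}\sum_{s=0}^N\frac{b_y(s)\,b_u(s)}{q(s)}.
\end{equation}
We bound $q$ from below by each of its two components.

{\em The slab.} Evaluating the Beta integral gives
\[
q(s)\ge\pi\binom Ns\frac{B(s+a,N-s+a)}{B(a,a)}
=\pi\,\frac{\binom{s+a-1}{a-1}\binom{N-s+a-1}{a-1}}{\binom{N+2a-1}{2a-1}}
\ge\frac{\pi}{(n+1)^{2a}},
\]
because $\binom{N+k}{k}=\prod_{i=1}^k(1+N/i)\le(n+1)^k$. Moreover $b_y(s)b_u(s)\le1$, so the binomial theorem and \eqref{hell} yield
\[
\sum_sb_y(s)b_u(s)\le\sum_s\sqrt{b_y(s)b_u(s)}=\big\{1-\tfrac12h(u,y)^2\big\}^N.
\]
Now \eqref{slab} follows from \eqref{K} and \eqref{pgf}.

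{\em The spike.} We have $q(s)\ge(1-\pi)\,b_{1/2}(s)$ and, again by the binomial theorem,
\[
\sum_s\frac{b_y(s)b_u(s)}{b_{1/2}(s)}=\{2uy+2(1-u)(1-y)\}^N=\{1+(2u-1)(2y-1)\}^N.
\]
So \eqref{spike} follows from \eqref{K} and \eqref{pgf} as well.
\end{proof}

\begin{lem}\label{event}
For any density $f_0$ and any $n\ge2$, we have $\PP(\cA^c)\le n^{-1}+n^{-\tau/8}/(1-2^{-\tau})$.
\end{lem}

\begin{proof}
Fix a node and keep the notation of Lemma~\ref{kernel}. If $\sqrt p\,h(u,y)>\delta$, then \eqref{slab}, \eqref{weights} and $n+1\le n^2$ give
\[
K(u)\le n^{2+\tau+4a-A/2}=n^{-2}.
\]
There are fewer than $n$ nodes with $|\veps|<L$, so (i) fails somewhere with probability at most $1/n$.

Now suppose that $\sqrt p\,|2y-1|\le\eta\delta$. If $\sqrt p\,h(u,y)\le\delta$, then $\sqrt p\,|2u-1|\le\eta\delta+4\delta\le5\delta$ by \eqref{hell}, and \eqref{spike} gives
\[
K(u)\le2e^{5\eta n\delta^2}=2n^{\tau/8}.
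\]
The set $\{u\ne1/2\}$ has $\mu$-measure $\pi\le\frac12\,2^{-(1+\tau)l}$. So the probability that (i) holds and (ii) fails at this node is at most $n^{\tau/8}2^{-(1+\tau)l}$. Summing over the nodes to which (ii) applies gives at most
\[
n^{\tau/8}\sum_{l:\,2^l\ge n^{1/4}}2^{-\tau l}\le\frac{n^{-\tau/8}}{1-2^{-\tau}}.\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Vanishing densities: proof of Proposition \ref{vanish}}

By Lemma~\ref{event}, it is again enough to work on $\cA$. Let $J$ now be the least integer with $2^J\ge(n/\log n)^{1/(2\al+1)}$, so that \eqref{J} still holds. Fix $x$ and define $Y_j,y_j$ along its branch as before, with $Y_j=1/2$ for $j>L$. For $l\ge0$, set
\[
G_l=\prod_{j=1}^l2Y_j,\quad g_l=\prod_{j=1}^l2y_j,\quad
\Theta_l=2Y_{l+1}-1,\quad\theta_l=2y_{l+1}-1,\quad s_l=2^{l/2}\delta.
\]
Then $G_L=f(x)$ and $g_l=f_0^l(x)$, while $G_{l+1}-G_l=G_l\Theta_l$ and $g_{l+1}-g_l=g_l\theta_l$. Thus, for almost every $x$,
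\[
f(x)-f_0(x)=\sum_{l\ge0}D_l,\qquad D_l=G_l\Theta_l-g_l\theta_l=g_l(\Theta_l-\theta_l)+(G_l-g_l)\Theta_l.
\]
By \eqref{smooth},
\begin{equation}\label{gl}
g_l\theta_l^2\le g_l|\theta_l|\le R2^{-l\al},\qquad\text{and hence}\qquad g_l\lesssim1.
\end{equation}

For $l<L$, property (i) gives $\sqrt{g_l}\,|\sqrt{Y_{l+1}}-\sqrt{y_{l+1}}|\le s_l$. It follows that
\[
\sqrt{g_l}\,|\Theta_l-\theta_l|\le4s_l,\qquad
\big|\sqrt{G_{l+1}}-\sqrt{g_{l+1}}\big|\le\sqrt2\,\Big(\big|\sqrt{G_l}-\sqrt{g_l}\big|+s_l\Big).
\]
By induction $|\sqrt{G_l}-\sqrt{g_l}|\le ls_l$, so $|G_l-g_l|\le2ls_l\sqrt{g_l}+l^2s_l^2$. Using $\sqrt{g_l}\,|\Theta_l|\le\sqrt{g_l}\,|\theta_l|+4s_l$ and $|\Theta_l|\le1$, we obtain
\begin{equation}\label{Dl}
|D_l|\le4s_l\sqrt{g_l}+2ls_l\sqrt{g_l}\,|\theta_l|+9l^2s_l^2,\qquad l<L.
\end{equation}

{\em Levels $l<J$.} Both $g_l$ and $l\sqrt{g_l}\,|\theta_l|$ are bounded, by \eqref{gl}, and $l^2s_l\le L^2s_J\to0$. So $|D_l|\lesssim s_l$, and these levels contribute $O(s_J)=O(\rho_n)$.

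{\em Levels $l\ge J$ with $\Theta_l=0$.} Here $|D_l|\le R2^{-l\al}$, and these levels contribute $O(\rho_n)$.

{\em Levels $l\ge J$ with $\Theta_l\ne0$.} Here $l<L$, and (ii) forces $\eta s_l<\sqrt{g_l}\,|\theta_l|$. The first term in \eqref{Dl} is then at most $4g_l|\theta_l|/\eta$, and the second is at most $l^2s_l^2+g_l\theta_l^2$. So $|D_l|\lesssim2^{-l\al}+L^2s_l^2$. Moreover $\eta^2s_l^2\le R2^{-l\al}$ by \eqref{gl}, which means $2^l\lesssim\delta^{-2/(1+\al)}$. These levels therefore contribute $O(2^{-J\al}+L^2\delta^{2\al/(1+\al)})$. This is $O(\rho_n)$, since $\rho_n\asymp\delta^{2\al/(1+2\al)}$. \qed

\subsection{Slowly decreasing weights: proof of Proposition \ref{sharp}}

Let $\bar N=n2^{2-L}$ and $t=1/(8\bar N)\asymp1/\log^2n$. The counts at the $2^{L-1}$ nodes of depth $L-1$ add up to $n$. So, whatever the sample, at least $2^{L-2}$ of these nodes have $N_\veps\le\bar N$. At such a node, for $|u-1/2|\le2t$,
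\[
\tfrac12\le(1-4t)^{N_\veps}\le(2u)^{N_{\veps0}}(2-2u)^{N_{\veps1}}\le(1+4t)^{N_\veps}\le2.
\]
The set $\{t<|u-1/2|\le2t\}$ has $\mu_L$-measure at least $4c_1\pi_Lt$, for some $c_1=c_1(a)>0$. By \eqref{post}, its posterior mass is at least $c_1\pi_Lt$ times that of $\{|u-1/2|\le t\}$. The latter is therefore at most $(1+c_1\pi_Lt)^{-1}$. By posterior independence,
\begin{equation}\label{fail}
\Pi\Big[\max_{|\veps|=L-1}|Y_{\veps0}-1/2|\le t\,\Big|\,X\Big]\le(1+c_1\pi_Lt)^{-2^{L-2}}\to0,
\end{equation}
because $2^L\pi_Lt\asymp e^{(\log2-\kappa)L}/L^2\to\infty$.

Now suppose that $\|f-f_0\|_\infty\le m_0t/2$. Then $f\ge m_0/2$ and, by \eqref{smooth}, every node of depth $L-1$ satisfies
\[
|Y_{\veps0}-1/2|=\frac{\big|\int_{I_{\veps0}}f-\int_{I_{\veps1}}f\big|}{2\int_{I_\veps}f}
\le\frac{R2^{-(L-1)\al}+m_0t/2}{m_0}\le t
\]
for large $n$. So \eqref{fail} bounds the posterior mass of $\{\|f-f_0\|_\infty\le m_0t/2\}$. \qed

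\end{document}
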